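\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ap}{\mathcal A_p}
\newcommand{\Bp}{\mathcal B_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathscr F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\nq}{\mathsf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sh}{\mathsf S^{\mathrm{Hopf}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\PE}{PE}
\numberwithin{equation}{section}

\title{Verlinde's Formula for the $\Bp$ Vertex Algebras via Residues}
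\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\Bp$-algebras, $p\geq2$, are logarithmic vertex operator algebras whose modules are described by the unrolled restricted quantum group of $\mathfrak{sl}_2$. Auger, Creutzig, Kanade and Rupert determined the associated braided tensor category, matched its Hopf links with the modular data of characters and deduced a Verlinde formula.

We give a short and elementary proof. The character of a simple module is encoded by a function on a plane lattice, which lists the coefficients of its delta functions or of its poles. The modular $S$-transformation rotates this function by a right angle, and Fourier inversion then gives both the typical $S$-kernel and the atypical $S$-matrix.
\end{abstract}

\section{Introduction}

In this work we reprove the results of Auger, Creutzig, Kanade and Rupert \cite{ACKR} on the $\Bp$ vertex algebras. Our main concern is their Verlinde formula, Theorem \ref{thm:Ver} below. We also prove the description of the tensor category on which it rests, and we obtain their character identity as a by-product. We first describe the three subjects involved and the earlier work on each.

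\subsection{Verlinde's formula and quantum groups}

For a strongly rational vertex operator algebra, Verlinde's formula comes from the equality of two normalized matrices. One records the modular transformation of characters and the other the Hopf links of modules. Creutzig and Ridout \cite{CR} proposed a logarithmic version in which characters are treated as formal distributions.

The algebra $\Bp$ of \cite{CRW} extends the product of a Heisenberg and a singlet algebra. In \cite{ACKR} the proposal is tested on $\Bp$, with singlet modules replaced by weight modules of the quantum group $\overline U{}^H_q(\mathfrak{sl}_2)$. The correspondence behind this replacement has since been established \cite{CLR}, the tensor category of $\Bp$-modules has been constructed \cite{CMY}, and a general Verlinde formula based on resolutions by standard modules has been proved \cite{C2}. These works rest on vertex tensor category theory, and we use none of them.

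\subsection{Meromorphic Jacobi forms}

The hardest input in \cite{ACKR} is the $S$-matrix of the atypical characters. It is obtained as a limit of the modular transformation of an auxiliary family of characters in two elliptic variables \cite[Theorem 3.6]{C1}. That transformation comes in turn from the one for level two Appell--Lerch sums, which involves Mordell integrals, and from a dissection of these sums into $p^2$ pieces.

We replace this chain by a comparison of residues. The principle is known: a Jacobi form of negative index is determined by its polar part \cite{BCR,BRZ}, and the modular group acts on the residues at torsion points \cite[Section 8]{DMZ}. Arguments by poles and quasi-periodicity also underlie Zwegers' treatment of Appell--Lerch sums \cite{Z}, and the relation between delta functions and poles of characters is a theme of \cite{CR}. Our observation is that for $\Bp$ the residues are antisymmetrized plane waves, and that they transform by the same rule as the typical characters.

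\subsection{Simple current extensions}

The category in \cite{ACKR} is analysed through the extension theory of \cite{CKM}; see \cite{CRu,SY} for more general simple current algebras. We use instead that the algebra is a ring of Laurent polynomials, so that a graded module is determined by one period of its grading. This is the familiar argument for strongly graded rings \cite{D}.

\subsection{Results}

Full definitions are in Section \ref{sec:back}. Fix $p\geq2$ and put $q=e^{\pi i/p}$. Let $\cC$ be the category of $\RR$-graded weight modules of $\overline U{}^H_q(\mathfrak{sl}_2)$, and write $W\langle j\rangle$ for $W$ placed in degree $j$. This is the object $\mathrm F_\gamma\boxtimes W$ of \cite{ACKR}, where $j=-2\lambda_p\gamma$ and $\lambda_p^2=-p/2$. Let $\Ap$ be the algebra object corresponding to $\Bp$, with induction functor $\ind$, and let $\ddot\CC=(\CC\setminus\ZZ)\cup p\ZZ$.

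\begin{theorem}\label{thm:cat}
Let $W$ be one of the modules $V_\alpha$, $S_{r,k}$, $P_{r,k}$ of Section \ref{sec:qg}.
\begin{enumerate}
\item The module $\ind(W\langle j\rangle)$ is local if and only if $\alpha+p-1-j\in2\ZZ$ in the first case, or $r+kp-j\in2\ZZ$ in the other two. It is isomorphic to $\ind((W\otimes\CC^H_p)\langle j+p\rangle)$.
\item The simple objects of $\Rep^0\Ap$ are the local modules with $W=V_\alpha$, $\alpha\in\ddot\CC$ (typical), or $W=S_{r,k}$ (atypical). The remaining local modules in (1) are indecomposable, and those with $W=P_{r,k}$ are projective. Their exact sequences and Loewy diagrams are the images of \eqref{eq:sesV}--\eqref{eq:loewy}.
\item The category $\Rep^0\Ap$ is rigid and braided, with $\ind(X)\otimes\ind(Y)\cong\ind(X\otimes Y)$ and braiding $\Id\otimes c_{X,Y}$. For odd $p$ it has the twist $\Id\otimes\theta_X$, and $\Sh_{\ind(X),\ind(Y)}=\Sh_{X,Y}$.
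\end{enumerate}
\end{theorem}

Call $\mu=(\alpha,j)\in\RR^2$ a \emph{label} if $\alpha+p-1-j\in2\ZZ$, and set $\sE_\mu=\ind(V_\alpha\langle j\rangle)$. If $\alpha$ is an integer with $-p<\alpha<0$, then $\sE_\mu$ has the atypical simple quotient $\sL_\mu=\ind(S_{\alpha+p-1,0}\langle j\rangle)$. Put
\[
\Lambda_p=\{\text{labels }(\alpha,j)\in\ZZ^2 : -p<\alpha<0,\ 0\leq j<p\}.
\]
This is the set $\Lambda_p$ of \cite{ACKR}, whose coordinates are $(s,s')=(\alpha+p,j)$. An index $\mu\in\Lambda_p$ stands for $\sL_\mu$, and the tensor unit is $\one=\sL_{(1-p,0)}$. For odd $p$, let $\mathcal G^{\mathrm{ss}}$ be the Grothendieck ring of $\Rep^0\Ap$ modulo the classes of negligible objects, that is, of objects all of whose endomorphisms have trace zero.

\begin{theorem}[Verlinde's formula]\label{thm:Ver}
With $*$ denoting complex conjugation, consider the identity
\begin{equation}\label{eq:main}
\left(\frac{\sS^\chi_{X,Y}}{\sS^\chi_{\one,Y}}\right)^{\!*}=\frac{\Sh_{X,Y}}{\Sh_{\one,Y}}.
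\end{equation}
\begin{enumerate}
\item It holds for all typical $X$ and $Y$.
\item The meromorphic characters of the $\sL_\mu$, $\mu\in\Lambda_p$, are linearly independent, and the $S$-transformation acts on them by an invertible matrix $\sS^\chi$. Identity \eqref{eq:main} holds for any two of these modules.
\item Let $p$ be odd. The classes $[\sL_\mu]$, $\mu\in\Lambda_p$, form a $\ZZ$-basis of $\mathcal G^{\mathrm{ss}}$, with structure constants
\[
N_{\mu_1\mu_2}^{\mu_3}=\sum_{\rho\in\Lambda_p}\frac{\Sh_{\mu_1,\rho}\,\Sh_{\mu_2,\rho}\,(\Sh)^{-1}_{\rho,\mu_3}}{\Sh_{\one,\rho}}.
\]
The same formula holds with $\sS^\chi$ in place of $\Sh$.
\end{enumerate}
\end{theorem}

For even $p$, characters mean supercharacters and Hopf links are evaluated in $\cC$. Part (2) is stated in \cite{ACKR} for odd $p$, but our proof does not depend on the parity.

\begin{theorem}\label{thm:QH}
Let $p\geq3$ and let $f\in\mathfrak{sl}_{p-1}$ be nilpotent of type $(p-2,1)$. At level $k=1-p+\frac{p-1}{p}$, the simple $W$-algebra $W_k(\mathfrak{sl}_{p-1},f)$ has the same character as $\Bp$.
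\end{theorem}

Beyond the material recalled in Section \ref{sec:back}, the proof of Theorem \ref{thm:Ver} uses only the identity $\eta(-1/\tau)^2=-i\tau\eta(\tau)^2$, the argument principle and Fourier inversion. It needs no transformation law for theta functions or Appell--Lerch sums and no decomposition of tensor products.

\section{Background}\label{sec:back}

We write $e(w)=e^{2\pi iw}$, $q^w=e(w/2p)$ and $\{w\}=q^w-q^{-w}$. For $\tau$ in the upper half plane we write $\nq^w=e(w\tau)$. Set
\[
\sigma=(-1)^{p-1},\qquad \Gamma=\ZZ+\tfrac{p-1}2,
\]
so that $\Gamma=-\Gamma$ is the set of solutions of $e(m)=\sigma$.

\subsection{Weight modules of the quantum group}\label{sec:qg}

The following facts are from \cite{CGP}. The finite-dimensional weight modules of $\overline U{}^H_q(\mathfrak{sl}_2)$ form a ribbon category. The generators $E$ and $F$ change the $H$-weight by $2$ and $-2$. The braiding is the operator
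\[
q^{H\otimes H/2}\sum_{n=0}^{p-1}c_n\,E^n\otimes F^n,\qquad c_0=1,
\]
followed by the flip; the other constants $c_n$ will not matter. The categorical trace of $g$ is $\tr(q^{(1-p)H}g)$. The twist acts on a highest weight vector of weight $h$ by $q^{h^2/2+(1-p)h}$.

Let $V_\alpha$ be the $p$-dimensional highest weight module of highest weight $\alpha+p-1$. Let $\CC^H_{kp}$, $k\in\ZZ$, be the one-dimensional module of weight $kp$. For $0\leq r\leq p-2$, let $S_r$ be the simple module with weights $r,r-2,\dots,-r$, and let $P_{r,k}$ be the projective cover of $S_{r,k}=S_r\otimes\CC^H_{kp}$. The simple modules are the $S_{r,k}$ and the $V_\alpha$ with $\alpha\in\ddot\CC$. There are non-split exact sequences
\begin{gather}
0\to S_{p-2-r,k-1}\to V_{r+1-p+kp}\to S_{r,k}\to0,\label{eq:sesV}\\
0\to V_{p-1-r+kp}\to P_{r,k}\to V_{r+1-p+kp}\to0,
\end{gather}
and the Loewy layers of $P_{r,k}$ are
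\begin{equation}\label{eq:loewy}
S_{r,k}\ \big|\ S_{p-2-r,k-1}\oplus S_{p-2-r,k+1}\ \big|\ S_{r,k}.
\end{equation}

The objects of $\cC$ are the finite sums of modules $W\langle j\rangle$, and $J$ denotes the degree operator. The Heisenberg factor multiplies the braiding by $q^{-J\otimes J/2}$ and the twist by $q^{-J^2/2}$. Allowing infinite direct sums gives the category $\cC_\oplus$.

For simple $Y$, the partial trace over $X$ of the double braiding on $Y\otimes X$ is a scalar $\Phi_{X,Y}$. The Hopf link is $\Sh_{X,Y}=\dim(Y)\,\Phi_{X,Y}$, where for typical $Y$ one uses the nonzero modified dimension. The right side of \eqref{eq:main} is thus $\Phi_{X,Y}$.

\subsection{The algebra object}

The algebra of \cite{ACKR} is
\[
\Ap=\bigoplus_{k\in\ZZ}\CC^H_{kp}\langle kp\rangle=\CC[t,t^{-1}]\in\cC_\oplus,
\]
where $H$ and $J$ act on $t^k$ by $kp$, and $E$ and $F$ act by zero. The braiding on $\Ap\otimes\Ap$ is the flip, so $\Ap$ is commutative. Induction is $\ind(X)=\Ap\otimes X$.

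A module $M$ is \emph{local} if the action $\Ap\otimes M\to M$ is unchanged by the double braiding. Local modules form a braided monoidal category under $\otimes_{\Ap}$, with associator and braiding descending from $\cC_\oplus$ \cite{P}. Since rigidity requires a finiteness condition, $\Rep^0\Ap$ denotes the finitely generated local modules. These include all the simple ones.

\subsection{Heisenberg and singlet characters}

The Fock module of degree $j$ has character $e(ju/p)\,\nq^{-j^2/4p}/\eta(\tau)$. The singlet module $\varphi(V_\alpha)$ is the Fock space of charge $(\alpha+p-1)/\sqrt{2p}$, and $\varphi(S_{s-1,k})$ is the simple module $M_{1-k,s}$. Their characters are \cite{CM}
\begin{align*}
\ch\varphi(V_\alpha)&=\nq^{\alpha^2/4p}/\eta,\\
\ch\varphi(S_{s-1,k})&=\sum_{n\geq0}\bigl(\ch\varphi(V_{s+(k-1-2n)p})-\ch\varphi(V_{-s+(k-1-2n)p})\bigr).
\end{align*}
The (super)character of the $\Bp$-module attached to $\ind(W\langle j\rangle)$ is
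\begin{equation}\label{eq:char}
\frac1\eta\sum_{k\in\ZZ}\sigma^k\,e\bigl((j+kp)u/p\bigr)\,\nq^{-(j+kp)^2/4p}\,\ch\varphi(W\otimes\CC^H_{kp}).
\end{equation}
Hence, separately for each $k$ in \eqref{eq:char},
\begin{equation}\label{eq:res}
\ch\sL_{(\alpha,j)}=\sum_{n\geq0}\bigl(\ch\sE_{(\alpha-2np,\,j)}-\ch\sE_{(-\alpha-2(n+1)p,\,j)}\bigr).
\end{equation}
The $S$-transformation, including its automorphy factor, is
\[
(\sS G)(u,\tau)=e\Bigl(\frac{u^2}{p\tau}\Bigr)\,G\Bigl(\frac u\tau,-\frac1\tau\Bigr).
\]
Our $u$ is the variable $2\zeta$ of \cite[Section 4]{ACKR}.

\section{Local modules of the simple current extension}

Let $I\subset\RR$ be a half-open interval of length $p$. Let $\cC_I\subset\cC$ consist of the objects whose degrees lie in $I$. It is a direct sum of copies of the category of weight modules, one for each $j\in I$.

\begin{lemma}\label{lem:slice}
Induction is an equivalence from $\cC_I$ to the category of finitely generated $\Ap$-modules.
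\end{lemma}

\begin{proof}
Let $M_I$ be the part of a module $M$ with degrees in $I$. Multiplication by $t^k$ maps $M_I$ bijectively onto $M_{I+kp}$, so the action $\ind(M_I)\to M$ is an isomorphism. In particular $M_I$ is finite-dimensional if $M$ is finitely generated. Conversely, $\ind(X)_I=X$ for $X\in\cC_I$. Both identifications are natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
(1) As $E$ and $F$ kill $\Ap$, the double braiding acts on $t^k\otimes M$ by $q^{kp(H-J)}$. So $M$ is local exactly when the eigenvalues of $H-J$ are even integers, which gives the stated conditions. Multiplication $\Ap\otimes\CC t\to\Ap$ gives $\ind(\CC t\otimes X)\cong\ind(X)$.

(2) An equivalence preserves simplicity, indecomposability, projectivity and submodule lattices. Apply Lemma \ref{lem:slice} with $j\in I$, and note that subquotients of local modules are local.

(3) Let $\cC^0\subset\cC$ be the ribbon subcategory on which $H-J$ has even eigenvalues. For $X,Y\in\cC^0$ there is the canonical isomorphism
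\[
\ind(X)\otimes_{\Ap}(\Ap\otimes Y)\cong\ind(X)\otimes Y=\ind(X\otimes Y).
\]
It respects associators and braidings. Indeed, the maps to be compared are $\Ap$-linear, and they agree on generators by naturality with respect to the inclusions $X\to\ind(X)$. So $\ind\colon\cC^0\to\Rep^0\Ap$ is a braided monoidal functor. It is essentially surjective by Lemma \ref{lem:slice}, and monoidal functors preserve duals. Hence $\Rep^0\Ap$ is rigid.

The twist acts on $t^k$ by $q^{(1-p)kp}=\sigma^k$. For odd $p$ the balancing identity therefore gives $\theta_{\Ap\otimes X}=\Id\otimes\theta_X$, which is $\Ap$-linear. Thus the twist of $\cC_\oplus$ descends to $\Rep^0\Ap$, and $\ind$ is a ribbon functor. It follows that $\ind$ preserves traces and Hopf links.
\end{proof}

The next formula appears in the proof of \cite[Lemma 6.6]{CGP}. We include the argument.

\begin{lemma}\label{lem:hopf}
Let $Y\in\cC$ be simple, of highest weight $\alpha'+p-1$ and degree $j'$. Then $\Phi_{X,Y}=\tr_X q^{\alpha'H-j'J}$ for every $X\in\cC$.
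\end{lemma}

\begin{proof}
Apply the double braiding to $w\otimes v$, where $w$ is the highest weight vector of $Y$ and $v\in X$ is a weight vector. In the first braiding only the term $n=0$ survives, because $Ew=0$. In the second, the terms with $n>0$ raise the weight of $v$ and do not contribute to the trace over $X$. What remains is $\tr_X\bigl(q^{(1-p)H}q^{(\alpha'+p-1)H-j'J}\bigr)$.
\end{proof}

\section{Typical modules and their modular data}

We give a label $\mu=(\alpha,j)$ the second set of coordinates
\[
a=\frac{\alpha-j}2\in\Gamma,\qquad b=\frac{-\alpha-j}2\in\RR,
\]
so that $j=-a-b$. Primed letters refer to a second label $\mu'$. Define
\[
K(\mu,\mu')=e\Bigl(\frac{ab'+a'b}p\Bigr)=q^{jj'-\alpha\alpha'}.
\]

\subsection{The $S$-transformation as a rotation}

Typical characters are formal sums of delta functions. As in \cite{CR,ACKR}, their $S$-transformation is defined by means of the rules
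\[
\sum_{k\in\ZZ}\sigma^ke(kw)=\sum_{m\in\Gamma}\delta(w-m),\quad g(w)\delta(w)=g(0)\delta(w),\quad \delta(w/\tau)=|\tau|\delta(w).
\]
The principal part $1/(2\pi iw)$, taken modulo functions holomorphic at $0$, obeys the last two rules as well, with $\tau$ in place of $|\tau|$. Let $d(w)$ be either $\delta(w)$ or this principal part, and put
\[
\Delta_{\ell,m}=\eta(\tau)^{-2}\,e(-\ell u/p)\,d(u+\ell\tau-m),\qquad \ell,m\in\Gamma.
\]
Let $R\colon\Gamma^2\to\CC$ be independent of $\tau$. In the first case, we say that $G$ has \emph{symbol} $R$ if $G=\sum R(\ell,m)\Delta_{\ell,m}$. In the second case, we say so if $G$ is meromorphic in $u$, has principal part $R(\ell,m)\Delta_{\ell,m}$ at each point $u=m-\ell\tau$, and has no other poles.

\begin{lemma}\label{lem:rot}
If $G$ has symbol $R(\ell,m)$, then $\sS G$ has symbol $\kappa R(m,-\ell)$. Here $\kappa=|\tau|/(-i\tau)$ for delta functions and $\kappa=i$ for poles.
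\end{lemma}

\begin{proof}
By the two rules and the transformation of $\eta^2$,
\[
\sS\Delta_{\ell,m}=\frac{1}{-i\tau\eta^2}\,e\Bigl(\frac{u(u-\ell)}{p\tau}\Bigr)\,d\Bigl(\frac{u-\ell-m\tau}\tau\Bigr)
=\frac{\kappa}{\eta^2}\,e\Bigl(\frac{mu}p\Bigr)\,d(u-m\tau-\ell),
\]
which is $\kappa\Delta_{-m,\ell}$.
\end{proof}

\subsection{Comparison with Hopf links}

For fixed $j$ and $\ell\in\Gamma$, put
\[
y_\ell=\sigma e(u+\ell\tau),\qquad g_\ell=e(ju/p)\,\nq^{\ell(\ell+j)/p}=e\Bigl(-\frac{\ell u}p\Bigr)\,e\Bigl(\frac{(\ell+j)(u+\ell\tau)}p\Bigr).
\]
Since $(\alpha+kp)^2-(j+kp)^2=4a(a+j+kp)$, formula \eqref{eq:char} reads
\begin{equation}\label{eq:typ}
\eta^2\ch\sE_\mu=g_a\sum_{k\in\ZZ}y_a^k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Ver}(1)]
By \eqref{eq:typ}, the symbol of $\ch\sE_\mu$ is $T_{a,b}(\ell,m)=\delta_{\ell,a}\,e(-bm/p)$. Orthogonality of exponentials gives
\[
T_{a,b}(m,-\ell)=\delta_{m,a}\,e(b\ell/p)=\sum_{a'\in\Gamma}\int_0^pK(\mu,\mu')\,T_{a',b'}(\ell,m)\,\frac{db'}p.
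\]
By Lemma \ref{lem:rot}, the $S$-kernel for the measure $db'/p$ is therefore $\sS^\chi_{\sE_\mu,\sE_{\mu'}}=\kappa K(\mu,\mu')$.

The vacuum entry is defined, as in \cite{ACKR}, by inserting this kernel into \eqref{eq:res} and taking the Abel sum:
\[
\sS^\chi_{\one,\sE_{\mu'}}=-\kappa\{\alpha'\}\lim_{z\to1^-}\sum_{n\geq0}z^nq^{(2n+1)p\alpha'}=\kappa\,\frac{\{\alpha'\}}{\{p\alpha'\}}.
\]
Here $\alpha'\notin\ZZ$, and the result is extended to $\alpha'\in p\ZZ$ by continuity. The left side of \eqref{eq:main} is then
\[
q^{\alpha\alpha'-jj'}\frac{\{p\alpha'\}}{\{\alpha'\}}=\tr_{V_\alpha\langle j\rangle}q^{\alpha'H-j'J}.
\]
This is the right side by Lemma \ref{lem:hopf}.
\end{proof}

\section{Atypical modules and their modular data}

\subsection{Characters and their poles}

Let $\mathcal J$ be the space of functions $G(u,\tau)$ that are meromorphic in $u$ and satisfy
\[
G(u+p,\tau)=G(u,\tau),\qquad G(u+p\tau,\tau)=e(2u+p\tau)\,G(u,\tau).
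\]

\begin{lemma}\label{lem:J}
The space $\mathcal J$ is preserved by $\sS$. An element of $\mathcal J$ without poles is zero.
\end{lemma}

\begin{proof}
The shift $u\mapsto u+p\tau$ fixes $G(u/\tau,-1/\tau)$ and multiplies the automorphy factor by $e(2u+p\tau)$. The shift $u\mapsto u+p$ multiplies them by $e(-(2u+p)/\tau)$ and $e((2u+p)/\tau)$ respectively. So $\sS G\in\mathcal J$.

If $G(\cdot,\tau)\neq0$, the argument principle shows that the number of zeros minus the number of poles in a period parallelogram of $p\ZZ+p\tau\ZZ$ is $-2p$. So there is a pole.
\end{proof}

In the coordinates $(a,b)$, the set $\Lambda_p$ is given by
\begin{equation}\label{eq:Lambda}
a,b\in\Gamma,\qquad a<b<a+p,\qquad -p<a+b\leq0.
\end{equation}
For $\mu\in\Lambda_p$, let $\epsilon(\ell)$ be $1$ on $a+p\ZZ$, $-1$ on $b+p\ZZ$, and $0$ elsewhere. For arbitrary $a,b\in\Gamma$, put
\[
D_{a,b}(\ell,m)=\begin{cases}e\bigl((\ell-a-b)m/p\bigr)&\text{if }\ell\in a+p\ZZ,\\0&\text{otherwise.}\end{cases}
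\]

\begin{proposition}\label{prop:char}
For $\mu\in\Lambda_p$, the character of $\sL_\mu$ converges on the strip $|y_a|>1>|y_b|$ and continues meromorphically to
\begin{equation}\label{eq:atyp}
\ch\sL_\mu=\frac1{\eta^2}\sum_{\ell\in\Gamma}\frac{\epsilon(\ell)\,g_\ell}{y_\ell-1}.
\end{equation}
This function lies in $\mathcal J$ and has symbol $D_{a,b}-D_{b,a}$.
\end{proposition}

\begin{proof}
The term $g_\ell y_\ell^k$ depends on $\ell$ only through $\ell(\ell+j+kp)$. The reflection $\ell\mapsto a+b-kp-\ell$ preserves this quantity and changes the sign of $\epsilon$. Hence
\begin{equation}\label{eq:cancel}
\sum_{\ell\in\Gamma}\epsilon(\ell)\,g_\ell\,y_\ell^k=0\qquad\text{for every }k\in\ZZ.
\end{equation}
By \eqref{eq:res} and \eqref{eq:typ}, $\eta^2\ch\sL_\mu=\sum_k\sum_{\ell\leq a}\epsilon(\ell)g_\ell y_\ell^k$. Since $\epsilon$ vanishes strictly between $a$ and $b$, using \eqref{eq:cancel} for $k\geq0$ turns this into
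\[
\sum_{k<0}\sum_{\ell\leq a}\epsilon(\ell)g_\ell y_\ell^k-\sum_{k\geq0}\sum_{\ell\geq b}\epsilon(\ell)g_\ell y_\ell^k.
\]
Now $|y_\ell|$ decreases with $\ell$, and $g_\ell$ has Gaussian decay. So both double series converge absolutely on the strip, and summing over $k$ gives \eqref{eq:atyp}. The series \eqref{eq:atyp} converges locally uniformly away from the points $u=m-\ell\tau$, $m\in\Gamma$. Near such a point $y_\ell=e(u+\ell\tau-m)$. The second expression for $g_\ell$ then shows that the symbol is $\epsilon(\ell)e((\ell+j)m/p)$, which is $D_{a,b}-D_{b,a}$.

Each term has period $p$ in $u$, because $j\in\ZZ$. The shift $u\mapsto u+p\tau$ takes $y_{\ell-p}$ to $y_\ell$ and $g_{\ell-p}$ to $e(2u+p\tau)g_\ell y_\ell^{-2}$. Finally,
\[
\frac{y^{-2}}{y-1}=\frac1{y-1}-y^{-1}-y^{-2},
\]
and the last two terms contribute nothing by \eqref{eq:cancel}. So $\ch\sL_\mu\in\mathcal J$.
\end{proof}

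\subsection{Comparison with Hopf links}

The map $\mu\mapsto\{a,b\}$ is a bijection from $\Lambda_p$ to the set of two-element subsets of $\Gamma/p\ZZ$. To see this, list the preimage in $\Gamma$ of such a subset in increasing order. The condition $a<b<a+p$ in \eqref{eq:Lambda} says that $a$ and $b$ are neighbours in the list. The sum of two neighbours grows by $p$ at each step, so exactly one such sum lies in $(-p,0]$.

\begin{proof}[Proof of Theorem \ref{thm:Ver}(2)]
For all $a,b\in\Gamma$ we claim that
\begin{equation}\label{eq:DFT}
D_{a,b}(m,-\ell)=\frac1p\sum_{a',b'\in\Gamma/p\ZZ}K(\mu,\mu')\,D_{a',b'}(\ell,m).
\end{equation}
The summand is well defined, since adding $p$ to $a'$ or $b'$ multiplies both factors by $\sigma$. Only the class $a'=\ell$ contributes, so the right side is $\frac1p\sum_{b'}e\bigl(((a-m)b'+\ell b)/p\bigr)$. This vanishes unless $m\in a+p\ZZ$. In that case every term equals the one with $b'=\ell$, which is $D_{a,b}(m,-\ell)$. This proves \eqref{eq:DFT}.

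Exchanging $a$ and $b$ changes the sign of $\alpha$ and fixes $j$. Subtract from \eqref{eq:DFT} the identity with $a$ and $b$ exchanged. The resulting coefficient $-\frac1p\,q^{jj'}\{\alpha\alpha'\}$ is antisymmetric in $a'$ and $b'$. The diagonal terms therefore vanish, and the others pair up into the symbols $D_{a',b'}-D_{b',a'}$ with $\mu'\in\Lambda_p$. By Lemma \ref{lem:rot} and Proposition \ref{prop:char}, the two sides of
\begin{equation}\label{eq:S}
\sS(\ch\sL_\mu)=\sum_{\mu'\in\Lambda_p}\sS^\chi_{\mu,\mu'}\ch\sL_{\mu'},\qquad\text{where}\quad
\sS^\chi_{\mu,\mu'}=\frac2p\,q^{jj'}\sin\frac{\pi\alpha\alpha'}p,
\end{equation}
have the same symbol. By Lemma \ref{lem:J} they are equal.

The $D_{a,b}$ belonging to distinct classes in $(\Gamma/p\ZZ)^2$ are linearly independent: setting $\ell=a$ isolates the class of $a$ and leaves the independent exponentials $e(-bm/p)$. Hence the characters are linearly independent. As $\sS$ is injective, $\sS^\chi$ is invertible.

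Finally, $\alpha'$ is an integer not divisible by $p$, so Lemma \ref{lem:hopf} gives
\begin{equation}\label{eq:Phi}
\Phi_{\mu,\mu'}=q^{-jj'}\frac{\{(\alpha+p)\alpha'\}}{\{\alpha'\}}=q^{-jj'}\frac{\{\alpha\alpha'\}}{\{(1-p)\alpha'\}}=\left(\frac{\sS^\chi_{\mu,\mu'}}{\sS^\chi_{\one,\mu'}}\right)^{\!*}.
\end{equation}
In particular $\dim\sL_\mu=\Phi_{\mu,\one}\neq0$ for all $\mu\in\Lambda_p$, and \eqref{eq:main} follows.
\end{proof}

\begin{remark}
For $p=3$, where $\Bp=L_{-4/3}(\mathfrak{sl}_2)$, the labels are determined by $j\in\{0,1,2\}$. Then \eqref{eq:S} is the matrix $-(-1)^{j+j'}e(-jj'/3)/\sqrt3$ of \cite[Remark 3]{KW}. In the coordinates $(s,s')$, $(n,n')$ of \cite{ACKR}, the value \eqref{eq:Phi} is $(-1)^{s-1}q^{-s'n'}\{sn\}/\{n\}$. The formulas in Section 5.2 of the 2019 preprint omit the sign $(-1)^{s-1}$ on both sides of \eqref{eq:main}, which does not affect the identity.
\end{remark}

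\subsection{The Grothendieck ring and Verlinde's formula}

\begin{proof}[Proof of Theorem \ref{thm:Ver}(3)]
The highest weight module $V_\alpha$ has only scalar endomorphisms, and its dimension is $q^{(1-p)\alpha}\{p(1-p)\}/\{1-p\}=0$. So every $\sE_\mu$ is negligible. By Theorem \ref{thm:cat}, $\mathcal G^{\mathrm{ss}}$ is thus spanned by the classes $[\sL_{(\alpha,j)}]$ with $j\in\ZZ$, and \eqref{eq:sesV} gives
\[
[\sL_{(\alpha,j)}]=-[\sL_{(-p-\alpha,\,j+p)}].
\]
Hence the classes indexed by $\Lambda_p$ span.

Let $\rho\in\Lambda_p$. By Lemmas \ref{lem:slice} and \ref{lem:hopf}, $X\mapsto\Phi_{X,\rho}$ is a ring homomorphism on the Grothendieck ring. It vanishes on negligible $X$, because $\dim(\sL_\rho)\Phi_{X,\rho}=\Sh_{X,\rho}$ is the trace of an endomorphism of $X$. So it factors through $\mathcal G^{\mathrm{ss}}$.

By \eqref{eq:Phi}, the matrices $(\Phi_{\mu,\rho})$ and $\Sh$ arise from the complex conjugate of $\sS^\chi$ by multiplying columns by nonzero scalars. They are therefore invertible, and the spanning classes are linearly independent. The homomorphism property now reads
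\[
\frac{\Sh_{\mu_1,\rho}\,\Sh_{\mu_2,\rho}}{\Sh_{\one,\rho}}=\sum_{\mu_3\in\Lambda_p}N_{\mu_1\mu_2}^{\mu_3}\,\Sh_{\mu_3,\rho}.
\]
Multiplying by $(\Sh)^{-1}$ gives the formula. It is unaffected by rescaling columns and, as the $N_{\mu_1\mu_2}^{\mu_3}$ are integers, by complex conjugation. So it holds for $\sS^\chi$ too.
\end{proof}

\section{The vacuum character and quantum Hamiltonian reduction}

Like \cite{ACKR}, we start from the boundary level character formula of Kac and Wakimoto \cite[(11)]{KW}. We use the equivalent form given in \cite{SXY,XY}. Let $\mathfrak g=\mathfrak{sl}_n$ and $k+n=n/p$ with $\gcd(n,p)=1$. Decompose $\mathfrak g$ under an $\mathfrak{sl}_2$-triple containing $f$, and let $\chi_r$ be the character of the multiplicity space of spin $r$. Suppose that all spins are less than $p$. Then
\begin{equation}\label{eq:KW}
\ch W_k(\mathfrak g,f)=\nq^{-c/24}\,\PE\left[\sum_r\chi_r\,\frac{\nq^{1+r}-\nq^{p-r}}{(1-\nq)(1-\nq^p)}\right],
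\end{equation}
where $\PE[\sum n_\nu z_\nu]=\prod(1-z_\nu)^{-n_\nu}$ for monomials $z_\nu$. For $f$ of type $(n-1,1)$ the central charge is \cite{FS}
\[
c=-\frac{\bigl((n-1)\xi-n\bigr)\bigl(n(n-2)\xi-n^2+1\bigr)}{\xi},\qquad \xi=k+n.
\]

\begin{proof}[Proof of Theorem \ref{thm:QH}]
Take $n=p-1$ and put $\beta=(p-1)/2$, so that $c=2-24\beta^2/p$. The spins $0,1,\dots,p-3$ occur once with Heisenberg charge $0$, and the spin $\beta-1$ occurs with charges $\pm1$. With $x$ recording the charge, the argument of $\PE$ in \eqref{eq:KW} is
\[
\frac{2\nq}{1-\nq}+\frac{(x+x^{-1})(\nq^\beta+\nq^{\beta+1})-\nq-\nq^{p-1}-2\nq^p}{1-\nq^p}.
\]
Set $\vartheta(w)=\prod_{m\geq1}(1-w\nq^{p(m-1)})(1-w^{-1}\nq^{pm})$ and $C=\prod_{m\geq1}(1-\nq^{pm})^2$. On the annulus $|\nq|^\beta<|x|<|\nq|^{-\beta}$ we obtain
\[
\eta^2\ch W_k=\frac{\nq^{\beta^2/p}\,C\,\vartheta(\nq)}{\vartheta(x\nq^\beta)\,\vartheta(x\nq^{\beta+1})},\qquad
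\eta^2\ch\Bp=\sum_{\ell\in\Gamma}\frac{\epsilon(\ell)\,\nq^{\ell^2/p}}{x\nq^\ell-1}.
\]
The second formula is \eqref{eq:atyp} for $(a,b)=(-\beta,\beta)$ in the variable $x=\sigma e(u)$, in which \eqref{eq:char} is the ordinary character.

Both functions lie in $\mathcal J$, the first because $\vartheta(\nq^pw)=-w^{-1}\vartheta(w)$. Both have only simple poles, at $x\in\nq^{\pm\beta+p\ZZ}$. We have $\vartheta(\nq^{p-1})=\vartheta(\nq)$, and $\vartheta(y)\sim C(1-y)$ as $y\to1$. So both functions are asymptotic to $\pm\nq^{\beta^2/p}/(y-1)$ as $y=x\nq^{\mp\beta}\to1$. By quasi-periodicity their difference has no poles, and it vanishes by Lemma \ref{lem:J}.
\end{proof}

The two algebras are now known to be isomorphic \cite{ACGY}.

\end{document}
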